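\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Anti-self-dual edge-cone metrics]{An index theorem for anti-self-dual
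edge-cone metrics of arbitrary cone angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lock and Viaclovsky computed the index of the anti-self-dual deformation
complex for metrics with cone angle $2\pi/p$ along a surface $\Sigma$, where
$p$ is an integer, and predicted that their formula holds at every cone angle.
We compute the index of the complex governing edge-cone deformations for every
real cone angle $2\pi\beta>0$. The prediction is correct for $\beta\le1$. For
$\beta>1$ the formula must be corrected by $4m(m+1)[\Sigma]^2$, where $m$ is the
largest integer less than $\beta$. We give applications to LeBrun's hyperbolic
monopole metrics and to self-dual edge-cone metrics on $S^4$.
\end{abstract}
\maketitle

\section{Introduction}

The metrics in this paper are singular along a surface, in the sense
introduced by Atiyah and LeBrun \cite{AL}. Let $M$ be a closed, connected,
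oriented four-manifold, and let $\Sigma\subset M$ be a closed, connected,
embedded surface, possibly non-orientable. Identify a neighborhood of $\Sigma$
with a disc bundle in the normal bundle $N$. Choose a metric $g_\Sigma$ on
$\Sigma$, and a fiber metric and compatible connection on $N$. If $(r,\theta)$
are polar coordinates on the fibers and $\eta=d\theta+u$ is the connection form,
then for $\beta>0$ we put
\begin{align}\label{gbar}
\bar g=dr^2+\beta^2r^2\eta^2+g_\Sigma .
\end{align}
Let $x$ denote coordinates on $\Sigma$. A smooth tensor on $M\setminus\Sigma$ is
$\cO(r^a)$ if its components in a $\bar g$-orthonormal frame adapted to
\eqref{gbar} are $O(r^a)$, together with all their derivatives by $\p_x$,
$\p_\theta$ and $r\p_r$. It is $\cO(r^{a+})$ if it is $\cO(r^b)$ for some $b>a$.

\begin{definition}
An \emph{edge-cone metric} on $(M,\Sigma)$ with cone angle $2\pi\beta$ is a
smooth metric $g$ on $M\setminus\Sigma$ such that $g=\bar g+\cO(r^{1+})$ near
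$\Sigma$.
\end{definition}

If $g$ is anti-self-dual, that is, if $W^+\equiv0$, its infinitesimal
deformations are described by the elliptic complex
\begin{align}\label{complex}
\Gamma(TM)\xrightarrow{\ \cK\ }\Gamma(S^2_0T^*M)
\xrightarrow{\ \cD\ }\Gamma(S^2_0\Lambda^2_+).
\end{align}
Here $\cK X$ is the trace-free part of $\mathcal L_Xg$, and $\cD$ is the
linearization of $W^+$. The index is $\dim H^0-\dim H^1+\dim H^2$. For a smooth
metric on $M$ it equals
\begin{align}\label{smooth}
\tfrac12\big(15\chi(M)+29\tau(M)\big),
\end{align}
see \cite{KK}. Isolated orbifold points are treated in \cite{Via,LV1,LV3}. Write
$[\Sigma]^2$ for the Euler number of $N$. For a singular surface, the following
was deduced from Kawasaki's index theorem.

\begin{theorem}[Lock--Viaclovsky \cite{LV2}]\label{LV}
If $g$ is an anti-self-dual orbifold metric with cone angle $2\pi/p$ along
$\Sigma$, where $p\ge2$ is an integer, then \eqref{complex} has index
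\begin{align}\label{LVformula}
\tfrac12\big(15\chi(M)+29\tau(M)\big)-4\chi(\Sigma)-4[\Sigma]^2
\end{align}
on smooth orbifold sections.
\end{theorem}

In the remark following their theorem, Lock and Viaclovsky predicted that
\eqref{LVformula} holds for all real cone angles, in function spaces which they
left to be determined. To our knowledge, neither a Fredholm theory nor an index
formula has been available for \eqref{complex} outside the orbifold case. There
is related work on Dirac operators on edge spaces \cite{AG,BW}, and on
deformations of three-dimensional cone-manifolds with angles below $2\pi$
\cite{MM,Wei}.

We pose the problem on the spaces dictated by the definition of an edge-cone
metric. Let $z$ be a local conformal coordinate on $\Sigma$ and let
$w=re^{i\beta\theta}$, chosen so that $(z,w)$ is positively oriented. These are
coordinates on small sectors around $\Sigma$. Call a smooth tensor on
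$M\setminus\Sigma$ \emph{regular} if its components in such coordinates are
smooth up to $w=0$. Call it \emph{invariant} if near $\Sigma$ it is preserved by
the local rotations of $N$. For example, $\bar g$ is regular and invariant.

\begin{definition}\label{spaces}
The \emph{edge-cone deformation complex} is \eqref{complex} acting on
\begin{align*}
\cC^0=\{X_0+\cO(r^{2+})\},\quad
\cC^1=\{h_0+\cO(r^{1+})\},\quad
\cC^2=\{\cO(r^{-1+})\},
\end{align*}
where $X_0$ and $h_0$ are regular and invariant. When $\beta$ is an integer,
$h_0$ may contain in addition a term
\begin{align}\label{extra}
\re\big(a(z)\,\bar w\,dz^2\big),\qquad a\ \text{smooth}.
\end{align}
We call $g$ \emph{unobstructed} if $H^2(\cC)=0$.
\end{definition}

Apart from \eqref{extra}, the elements of $\cC^1$ are, modulo $\cK\cC^0$, the
trace-free parts of the variations of $g$ obtained by varying $g_\Sigma$, the
connection and the remainder. Indeed, the other invariant terms of order at most
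one are $f(x)(dr^2+\beta^2r^2\eta^2)$ and $r\,dr\cdot\alpha$, with $\alpha$ a
one-form on $\Sigma$. These are removed by a conformal change and by a vector
field $r^2Y$, with $Y$ tangent to $\Sigma$. Our main result is the following.

\begin{theorem}\label{main}
Let $g$ be an anti-self-dual edge-cone metric on $(M,\Sigma)$ with cone angle
$2\pi\beta$, where $\beta>0$, and let $m=\lceil\beta\rceil-1$. Then the edge-cone
deformation complex has finite-dimensional cohomology, and its index is
\begin{align}\label{ASD}
\Ind^{ASD}=\tfrac12\big(15\chi(M)+29\tau(M)\big)-4\chi(\Sigma)
+4(m^2+m-1)[\Sigma]^2 .
\end{align}
If $\beta$ is an integer and the terms \eqref{extra} are left out, then $H^2$ is
infinite-dimensional.
\end{theorem}

Reversing the orientation gives, for self-dual metrics,
\begin{align}\label{SD}
\Ind^{SD}=\tfrac12\big(15\chi(M)-29\tau(M)\big)-4\chi(\Sigma)
-4(m^2+m-1)[\Sigma]^2 .
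\end{align}
Thus, for edge-cone deformations, \eqref{LVformula} holds precisely when
$\beta\le1$ or $[\Sigma]^2=0$. The source of the correction is a pair of
indicial roots $k/\beta$ and $2-k/\beta$. They cross the critical rate $1$ in
opposite directions as $\beta$ passes the integer $k$, and their coefficients are
sections of different line bundles over $\Sigma$.

\begin{remark}
If $\Sigma$ has several components, each with its own angle, the same proof shows
that their contributions add. The proof does not use Theorem~\ref{LV}, and
recovers it (Remark~\ref{orb}). We treat only the linear theory: we do not
construct a Kuranishi map or prove vanishing theorems for $H^2$.
\end{remark}

\subsection{Hyperbolic monopole metrics}
LeBrun's ansatz \cite{LeB}, applied to the potential
$\beta^{-1}+\sum_{i=1}^n\Gamma_{p_i}$ on hyperbolic space $\cH^3$, gives
$S^1$-invariant self-dual edge-cone metrics on $n\#\CP^2$ for every $\beta>0$
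\cite[Section 5]{AL}. The singular set is a sphere with $[\Sigma]^2=n$. For
$n\ge1$ and $\beta>1$, these are explicit counterexamples to the predicted
formula.

\begin{corollary}\label{c1}
These metrics have index $7-3n-4m(m+1)n$, and
\begin{align*}
\dim H^1\ge 3n-6+4m(m+1)n .
\end{align*}
\end{corollary}

For $n\ge3$ the monopole points depend on $3n-6$ moduli. So when $\beta>1$ there
are at least $8n$ further infinitesimal deformations. By contrast, it is shown in
\cite{LV2} that for $\beta=1/p$ an unobstructed metric in this family has no
others.

\subsection{Metrics on the four-sphere}
The restrictions found in \cite{LV2} for orbifold metrics on $S^4$ extend, in a
sharper form, to all angles.

\begin{corollary}\label{c2}
Suppose that $(S^4,\Sigma)$ carries an unobstructed self-dual edge-cone metric
with cone angle $2\pi\beta$. Then either $\Sigma=S^2$, or $\Sigma=j\#\RP^2$ and
\begin{align*}
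(m^2+m-1)[\Sigma]^2\ge
\begin{cases}2& j=1,\\ j+2& j\ge2.\end{cases}
\end{align*}
In the second case, $[\Sigma]^2$ is therefore negative if $\beta\le1$ and
positive if $\beta>1$.
\end{corollary}

The paper is organized as follows. Section~\ref{setup} introduces Sobolev
completions of the complex and finds its indicial roots. Section~\ref{fred}
shows that the completions are Fredholm, and Section~\ref{index} computes their
index. Section~\ref{reg} identifies their cohomology with that of $\cC$, which
proves Theorem~\ref{main}. The corollaries are proved in Section~\ref{coro}.

\section{Analysis of the complex near $\Sigma$}\label{setup}

Write $g=\bar g+\gamma$ with $\gamma=\cO(r^{1+\varepsilon})$ and
$0<\varepsilon<1$. Until Section~\ref{reg} we do not assume that $g$ is
anti-self-dual. In general, $\cD$ denotes the linearization of $W^+$ followed by
projection to $S^2_0\Lambda^2_+$. All bundles are complexified.

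Extend $\bar g$ to a metric, and $r$ to a positive function, on
$M\setminus\Sigma$. We identify the second and third bundles in \eqref{complex}
with those of $\bar g$ by the positive self-adjoint isometry between the two
metrics, which is $1+\cO(r^{1+\varepsilon})$. Put
$e_\varphi=(\beta r)^{-1}\p_\theta$. Let $\nabla$ be a $\bar g$-metric connection
which, near $\Sigma$, is the pull-back of the Levi-Civita connection of
$g_\Sigma$ on horizontal vectors and satisfies
$\nabla\p_r=\beta\eta\otimes e_\varphi$. It is invariant, with regular
Christoffel symbols.

Near $\Sigma$, a section has \emph{mode} $k\in\ZZ$ if its components in the frame
formed by $\p_r$, $e_\varphi$ and horizontal lifts are multiples of
$e^{ik\theta}$. We always write $\nu=k/\beta$. The \emph{tangential weight} $j$
of a component is its number of lower indices $z$ minus its number of lower
indices $\bar z$. Both notions use a local orientation of $\Sigma$.

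\subsection{Function spaces}
For $0\le\delta<1$, define spaces of sections on $M\setminus\Sigma$ by the norms
\begin{align*}
\|u\|^2_{L^l_\delta}=\sum_{i\le l}\|r^{-\delta}\nabla^iu\|_{L^2}^2,\qquad
\|u\|^2_{V^l_\delta}=\sum_{i\le l}\|r^{i-l-\delta}\nabla^iu\|_{L^2}^2 .
\end{align*}
For $u$ supported near $\Sigma$, Hardy's inequality
\begin{align}\label{hardy}
\|r^{a-1}u\|_{L^2}\le C\|r^a\nabla_{\p_r}u\|_{L^2}
\end{align}
holds if $a>0$, and also if $a<0$ and $u$ vanishes on $\Sigma$. With Rellich's
theorem, it shows that $L^l_\delta\subset L^{l-1}_\delta$ is compact. We use two
further standard facts, valid for $0<\delta<1$.
\begin{enumerate}
\item[(a)] On each sector, $u\in L^l_\delta$ has a normal jet of order $l-1$
along $\Sigma$. The sections with zero jet form the closed subspace $V^l_\delta$,
on which the two norms are equivalent and $C_c^\infty(M\setminus\Sigma)$ is
dense. The jet coefficients of degree $i$ lie in the Sobolev space of order
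$l-1+\delta-i$ on $\Sigma$. For $\beta=1$ they can be prescribed arbitrarily
\cite[Chapter 6]{MR}.
\item[(b)] For $\beta=1$, pseudodifferential operators of order zero are bounded
on $L^0_\delta$, because $r^{-2\delta}$ is a Muckenhoupt $A_2$ weight \cite{Mil}.
\end{enumerate}

Let $(l_0,l_1,l_2)=(3,2,0)$. Define $E^i=E^i_\delta\subset L^{l_i}_\delta$ to be
the closed subspace of sections of the $i$th bundle whose jet is invariant. If
$\beta\in\ZZ$, we also allow the terms $a\,w\,d\bar z^2+a'\bar w\,dz^2$ in the jet
of an element of $E^1$. Note that $E^2=L^0_\delta$.

From now on $0<\delta<\delta_0$. The number $\delta_0$ is smaller than
$\varepsilon$, than $1/\beta$, and than $|k/\beta-1|$ for each integer
$k\ne\beta$. It will be decreased once more in Proposition~\ref{sphere}.

\subsection{The operators}
Write $d_g=(\cK,\cD)$. Let $\bar d$ be the pair obtained by substituting $\nabla$
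into the Euclidean formulas for $\cK$ and $\cD$. Choose a cutoff $\psi$ equal to
$1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and let
$g_\rho=g-\psi(r/\rho)\gamma$. Let $\cA$ be the algebra of smooth functions on
$M$ which are constant on the fibers of $N$ near $\Sigma$.

\begin{lemma}\label{ops}
The operators $d_g:E^i\to E^{i+1}$ are bounded, and $d_{g_\rho}\to d_g$ in norm
as $\rho\to0$. Moreover, $\cD\cK$ and $[d_g,f]$, for $f\in\cA$, are compact.
\end{lemma}

\begin{proof}
The operators $\bar d$ and $d_{\bar g}$ have regular invariant coefficients, so
they preserve the conditions on jets. They differ by terms of lower order. Let
$X^\perp$ be the vertical part of $X$. The difference $d_g-d_{\bar g}$ has the
form
\begin{align}\label{error}
\begin{split}
X&\mapsto\cO(r^{1+\varepsilon})\nabla X+\cO(r^{1+\varepsilon})X
+\cO(r^{\varepsilon})X^\perp,\\
h&\mapsto\cO(r^{1+\varepsilon})\nabla^2h+\cO(r^{\varepsilon})\nabla h
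+\cO(r^{\varepsilon-1})h .
\end{split}
\end{align}
The norms of these expressions in $V^2_\delta$ and $L^0_\delta$ are bounded by
the $L^2$ norms of $r^{\varepsilon-\delta}$ times
\begin{align*}
r|\nabla^3X|,\ \ |\nabla^2X|,\ \ r^{-1}|\nabla X|,\ \ r^{-1}|X|,\ \
r^{-2}|X^\perp|,\ \ r|\nabla^2h|,\ \ |\nabla h|,\ \ r^{-1}|h| .
\end{align*}
An invariant jet has $X^\perp=0$ on $\Sigma$. Hence \eqref{hardy} bounds all these
norms by those of $X\in E^0$ and $h\in E^1$. It does so even if $\varepsilon$ is
replaced by any $\varepsilon'\in(\delta,\varepsilon)$.

The difference $d_g-d_{g_\rho}$ has the form \eqref{error}, uniformly in $\rho$,
and is supported in $r\le\rho$. So its norm is
$O(\rho^{\varepsilon-\varepsilon'})$. For $g_\rho$, the composition $\cD\cK$ has
order at most two, the commutators drop one order, and all coefficients are
regular. These operators are therefore compact, and so are their limits.
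\end{proof}

\subsection{Quasi-complexes}
We recall some facts from \cite{Seg,Tar}. A \emph{quasi-complex} is a sequence
$E^0\to E^1\to E^2$ of Hilbert spaces and bounded maps $d$ with $d^2$ compact.
Write $\equiv$ for equality modulo compact operators, and $\dagger$ for the
Hilbert space adjoint. The quasi-complex is \emph{Fredholm} if $dQ+Qd\equiv1$ for
some bounded $Q$ of degree $-1$. Equivalently, $\Box=dd^\dagger+d^\dagger d$ is
Fredholm.

The index is that of $(X,Z)\mapsto dX+QZ$ from $E^0\oplus E^2$ to $E^1$. It does
not depend on $Q$, and it equals the index of $d+d^\dagger$ between these spaces.
It is unchanged by isomorphisms, compact perturbations, and norm-continuous
deformations through Fredholm quasi-complexes. If $d^2=0$, the Fredholm property
means that the cohomology is finite-dimensional, and the index is the Euler
characteristic.

For any smooth metric on a closed four-manifold, the full spaces $L^{l_i}_\delta$
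form a Fredholm quasi-complex, by (b) and a pseudodifferential choice of $Q$. By
elliptic regularity its index does not depend on $\delta$. It is given by
\eqref{smooth}, since the Atiyah--Singer formula involves only the symbol.

\subsection{Indicial roots}
Consider the flat cone $|dz|^2+|dw|^2$ and sections independent of $z$. The
complex then splits according to tangential weight. Write $\p=\p_w$, and put
$\kappa=h_{w\bar w}-h_{z\bar z}$. We use the formula
\begin{align*}
2\dot R_{abcd}=\p_b\p_ch_{ad}+\p_a\p_dh_{bc}-\p_a\p_ch_{bd}-\p_b\p_dh_{ac}
\end{align*}
and the basis $dz\wedge dw$, $d\bar z\wedge d\bar w$,
$dz\wedge d\bar z+dw\wedge d\bar w$ of $\Lambda^2_+$. Up to nonzero constants,
the pieces are
\begin{align}\label{vertical}
\begin{split}
j=2:\quad&\cD h=\p^2h_{zz},\\
j=1:\quad&(h_{zw},h_{z\bar w})=(\p X_z,\bar\p X_z),\qquad
\cD h=\p(\bar\p h_{zw}-\p h_{z\bar w}),\\
j=0:\quad&(h_{ww},\kappa,h_{\bar w\bar w})
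=(2\p X_w,\ \bar\p X_w+\p X_{\bar w},\ 2\bar\p X_{\bar w}),\\
&\cD h=\bar\p^2h_{ww}-2\p\bar\p\kappa+\p^2h_{\bar w\bar w},
\end{split}
\end{align}
and their conjugates for $j=-1,-2$. The last expression is a multiple of the
linearized Gauss curvature of the two-dimensional cone.

Restrict to sections of mode $k$ whose components are homogeneous in $r$, of
degrees $s+1$, $s$ and $s-2$ in the three bundles. This gives a complex of
finite-dimensional spaces, the \emph{indicial complex} (compare \cite{Maz}).

\begin{lemma}\label{roots}
For $\re s>0$, the weight $j$ part of the indicial complex is exact, with the
following exceptions:
\begin{align*}
j=\pm1:\quad s=1\mp\nu,\qquad\qquad j=\pm2:\quad s=\mp\nu,\ \ 2\mp\nu .
\end{align*}
In particular, it is exact on the line $\re s=1$ unless $\nu\in\{0,1,-1\}$.
\end{lemma}

\begin{proof}
Put $a=(s+\nu)/2$ and $b=(s-\nu)/2$, so that
$w^a\bar w^b=r^se^{ik\theta}$. For $j=2$ the operator is multiplication by
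$a(a-1)$. For $j=1$, take $X_z=w^{a+1/2}\bar w^{b+1/2}$. The two matrices are
\begin{align*}
\begin{pmatrix}a+\frac12\\ b+\frac12\end{pmatrix},\qquad
(a-\tfrac12)\begin{pmatrix}b+\frac12&-a-\frac12\end{pmatrix}.
\end{align*}
This is exact unless $a=\frac12$ or $s=-1$. For $j=0$, take
$X_w=w^a\bar w^{b+1}$ and $X_{\bar w}=w^{a+1}\bar w^b$. The matrices are
\begin{align*}
\begin{pmatrix}2a&0\\ b+1&a+1\\0&2b\end{pmatrix},\qquad
\begin{pmatrix}b(b+1)&-2ab&a(a+1)\end{pmatrix}.
\end{align*}
The entries of the second are, up to constants, the maximal minors of the first.
They vanish together only if $(a,b)$ is $(0,0)$, $(0,-1)$ or $(-1,0)$, and then
$s\le0$. Negative $j$ follow by conjugation.
\end{proof}

\section{The Fredholm property}\label{fred}

\subsection{The model sphere}
Let $S^4_\beta$ denote $(S^4,S^2)$ with the constant curvature metric
\begin{align*}
dr^2+\beta^2\sin^2r\,d\theta^2+\cos^2r\,g_{S^2},\qquad 0<r\le\pi/2 .
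\end{align*}
Dividing it by $\sin^2r$ gives the product of $\cH^3$ with a circle of length
$2\pi\beta$, as in \cite{AL}. We use harmonic analysis on this product, in the
spirit of Biquard's treatment of asymptotically symmetric metrics \cite{Biq}.

The result needed is the Plancherel theorem for homogeneous bundles over $\cH^3$
\cite{Cam}. Since $\mathrm{PSL}(2,\mathbb C)$ has only the unitary principal
series in its Plancherel formula, it takes the following form. The $L^2$ sections
of a homogeneous Hermitian bundle are a direct integral of principal series
representations $\pi_{j,\lambda}$, with $j\in\ZZ$ and $\lambda\in\RR$. The
multiplicity space of $\pi_{j,\lambda}$ is the weight $j$ subspace of the fiber.
An invariant differential operator acts on it by its indicial matrix at
$s=1+i\lambda$. This is the matrix of the operator on sections of the upper
half-space whose orthonormal components are constant multiples of $r^s$. Formal
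adjoints act by adjoint matrices.

\begin{proposition}\label{sphere}
If $\delta_0$ is sufficiently small, the complex $E_\delta$ of $S^4_\beta$ is
Fredholm.
\end{proposition}

\begin{proof}
This is a true complex, and it commutes with the circle action. We split it into
three summands.

\emph{The modes with $\nu\notin\{0,1,-1\}$.} Here $E^i_\delta$ coincides with
$V^{l_i}_\delta$. By conformal invariance of \eqref{complex}, the spaces
$V^{l_i}_0$ are the ordinary Sobolev spaces of orders $3,2,0$ on
$\cH^3\times S^1$. Using formal adjoints for the product metric, form the
elliptic operators
\begin{align*}
\Delta_0=\cK^*\cK,\qquad\Delta_1=(\cK\cK^*)^2+\cD^*\cD,\qquad
\Delta_2=\cD\cD^* .
\end{align*}
In the upper half-space model, $\cH^3\times S^1$ is conformal to the flat cone,
so Lemma~\ref{roots} applies. It shows that the indicial matrices of the
$\Delta_i$ at $s=1+i\lambda$ are positive definite. They are polynomials in
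$(\lambda,\nu)$ whose leading part is the principal symbol. Hence their least
eigenvalue tends to infinity with $|\lambda|+|\nu|$. As $\nu$ ranges over a
discrete set, there is a uniform positive lower bound.

By the Plancherel theorem, $\Delta_i\ge c>0$ on these modes. By elliptic
estimates in bounded geometry, each $\Delta_i$ is then invertible on the Sobolev
scale. Put $Q_1=\Delta_0^{-1}\cK^*$ and $Q_2=\cD^*\Delta_2^{-1}$. Then
$Q_1\cK=1$ and $\cD Q_2=1$. Also, $h-\cK Q_1h-Q_2\cD h$ is annihilated by
$\cK^*$ and $\cD$, hence by $\Delta_1$, and so it vanishes. Thus the complex is
exact for $\delta=0$.

The function $\log\sin r$ has bounded derivatives of all positive orders on
$\cH^3$. Conjugation by $(\sin r)^\delta$ therefore gives a norm-continuous
family of complexes, which remain exact for small $\delta$.

\emph{The mode $\nu=0$.} Passing to the angle $\beta\theta$ identifies this
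summand with the invariant part of the complex $L^{l_i}_\delta$ of the round
sphere. That complex is Fredholm.

\emph{The modes $\nu=\pm1$.} These occur only for $\beta\in\ZZ$, and by
conjugation it suffices to treat $\nu=1$. The same change of angle identifies
this summand with a subcomplex of the mode one part of $L^{l_i}_\delta$ on the
round sphere. By (a), the quotient is a two-term complex $J^0\to J^1$ of jets
along $S^2$. An element of $J^0$ is given by
\begin{align*}
X_w=v+p\,w\bar w,\quad X_{\bar w}=q\,w^2,\quad X_z=\alpha w,\quad
X_{\bar z}=\alpha'w .
\end{align*}
Here $v$ has Sobolev order $2+\delta$, the coefficients $\alpha,\alpha'$ have
order $1+\delta$, and $p,q$ have order $\delta$. Modulo terms of lower order, its
image is
\begin{gather*}
h_{zw}=\alpha+\p_zv,\qquad h_{\bar zw}=\alpha'+\p_{\bar z}v,\qquad
h_{ww}=2p\,\bar w,\\
\kappa=(p+2q-\p_z\alpha'-\p_{\bar z}\alpha)w,\qquad h_{zz}=2(\p_z\alpha)w .
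\end{gather*}
The remaining component, $h_{\bar z\bar z}$, is allowed in $E^1$ and so does not
appear in $J^1$.

Eliminating $\alpha,\alpha',p,q$ reduces this square system to
$v\mapsto-2\p_z^2v$. It is therefore elliptic in the sense of Douglis and
Nirenberg, and $J^0\to J^1$ is Fredholm. By the long exact sequence, the
subcomplex has finite-dimensional cohomology.
\end{proof}

\subsection{Localization}
\begin{proposition}\label{fredholm}
For every edge-cone metric, $(E_\delta,d_g)$ is a Fredholm quasi-complex.
\end{proposition}

\begin{proof}
Work in the Calkin algebra of $E=\bigoplus E^i$. For $f\in\cA$ we have
$f^\dagger\equiv\bar f$, since their difference defines a form of lower order.
Also, $f$ is invertible if it has no zeros. So the action of $\cA$ extends to a
$*$-homomorphism from its uniform closure $C(M)$ to the Calkin algebra. Let $\cB$
be the commutant of the image. By Lemma~\ref{ops}, $\cB$ contains $d$ and
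$d^\dagger$.

For $q\in M$, let $\cB_q$ be the quotient of $\cB$ by the closed ideal generated
by the functions vanishing at $q$. The local principle \cite[Theorem 7.47]{Dou}
states that an element of $\cB$ is invertible if it is invertible in every
$\cB_q$. In any $C^*$-algebra, the relations $d^2=0$ and $dQ+Qd=1$ imply that
$\Box$ is invertible: in a faithful representation $d$ is exact, and so has closed
range. It therefore suffices to solve $dQ+Qd=1$ in each $\cB_q$. If
$q\notin\Sigma$, a local pseudodifferential parametrix does this.

Let $q\in\Sigma$. Identify a neighborhood of $q$ with an open set in $S^4_\beta$,
using coordinates $(z,r,\theta)$ in which the two metrics on the singular
surfaces agree at $q$. Identify sections by their components in adapted
orthonormal frames. This preserves the spaces $E^i$ locally.

Let $d_0$ be the differential of the model. By Proposition~\ref{sphere},
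\begin{align*}
Q_0=d_0^\dagger(\Box_0+\Pi_0)^{-1}
\end{align*}
is a parametrix for it, where $\Pi_0$ is the projection onto $\ker\Box_0$. Like
$d_0$ and $d_0^\dagger$, the operator $Q_0$ commutes with functions modulo compact
operators.

Near $q$, the difference $d-d_0$ consists of terms \eqref{error}, regular terms
of lower order, and regular terms of top order whose coefficients vanish at $q$.
By the proof of Lemma~\ref{ops}, the essential norm of $(d-d_0)f$ tends to zero as
the support of a cutoff $f\in\cA$ shrinks to $q$. Fix such a cutoff $f_0$, equal
to $1$ near $q$, and put $Q=f_0Q_0f_0$. Then in $\cB_q$,
\begin{align*}
dQ+Qd=f_0(d_0Q_0+Q_0d_0)f_0=1 .
\end{align*}
This completes the proof.
\end{proof}

\section{The index}\label{index}

In this section we prove the following.

\begin{proposition}\label{indexprop}
For every edge-cone metric, the index of $(E_\delta,d_g)$ is given by the
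right-hand side of \eqref{ASD}.
\end{proposition}

\subsection{Excision}
By Lemma~\ref{ops} we may replace $g$ by $g_\rho$. So assume that $g=\bar g$ on
$r\le3\sigma$, for some $\sigma>0$. On the sphere bundle $P=S(N\oplus\RR)$,
consider the metrics
\begin{align*}
dr^2+f_a(r)^2\eta^2+g_\Sigma,\qquad 0<r<R,\quad a=1,2 .
\end{align*}
We take $f_1=\beta r$ on $[0,3\sigma]$, and $f_2=r$ near $0$. We also require
$f_1=f_2$ for $r\ge\sigma$, and $f_a=R-r$ near $R$. Then $P_1$ has cone angle
$2\pi\beta$ along $\Sigma=\{r=0\}$, while $P_2$ is smooth.

Let $M_1=(M,g)$, and let $M_2$ be the smooth metric obtained by replacing $f_1$ by
$f_2$ near $\Sigma$. On $M_1$ and $P_1$ we use the spaces $E^i$. On $M_2$ and
$P_2$ we use the full spaces $L^{l_i}_\delta$.

We apply the usual excision argument. Choose smooth functions $c_1,c_2$ of $r$
with $c_1^2+c_2^2=1$, such that $c_1=1$ for $r\le2\sigma$ and $c_1=0$ for
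$r\ge3\sigma$. The map
\begin{align*}
(u,v)\mapsto(c_2u+c_1v,\ -c_1u+c_2v)
\end{align*}
is an isomorphism from sections on $M_1\sqcup P_2$ to sections on
$M_2\sqcup P_1$. It intertwines the differentials modulo compact operators. Hence
\begin{align}\label{excision}
\Ind(M_1)=\tfrac12\big(15\chi(M)+29\tau(M)\big)+\Ind(P_1)-\Ind(P_2).
\end{align}

\subsection{Separation of variables}
Assume for now that $\Sigma$ is oriented. Then $N$ is a complex line bundle of
degree $[\Sigma]^2$. Deform $g_\Sigma$ within its conformal class, and deform the
connection on $N$, until both have constant curvature. After identifying sections
by their components, this is a norm-continuous deformation through Fredholm
quasi-complexes, so the indices do not change.

On $P_a$ define $\nabla$ as before, now with
$\nabla\p_r=f_a'\eta\otimes e_\varphi$ and $e_\varphi=f_a^{-1}\p_\theta$. Replace
$d$ by $\bar d$, which is a compact perturbation.

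A component of mode $k$ and tangential weight $j$ is a function of $r$ with values
in the sections of
\begin{align*}
L_{j,k}=K_\Sigma^{\,j}\otimes N^{-k},\qquad
\deg L_{j,k}=-j\chi(\Sigma)-k[\Sigma]^2 .
\end{align*}
The horizontal part of $\nabla$ consists of the $(1,0)$ and $(0,1)$ derivatives
$\nabla':L_{j,k}\to L_{j+1,k}$ and $\nabla'':L_{j,k}\to L_{j-1,k}$.

Their commutator is a constant on each $L_{j,k}$. It follows that $\nabla'$
intertwines the rough Laplacians of $L_{j,k}$ and $L_{j+1,k}$ up to an additive
constant. Shifting each Laplacian by a suitable constant, we obtain a self-adjoint
elliptic operator $\Omega$ which commutes with $\nabla'$ and $\nabla''$. Let
$n_\lambda(j,k)$ be the dimension of its $\lambda$-eigenspace on $L_{j,k}$. The
Fredholm operator $\nabla''$ preserves eigenspaces, so Riemann--Roch gives
\begin{align}\label{RR}
\sum_\lambda\big(n_\lambda(j,k)-n_\lambda(j-1,k)\big)
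=-k[\Sigma]^2+(\tfrac12-j)\chi(\Sigma),
\end{align}
with only finitely many nonzero terms.

The quasi-complex on $P_a$ is the orthogonal sum of its blocks with fixed
$(k,\lambda)$. Indeed, $\nabla$ and the conditions on jets respect this
decomposition. Since $d+d^\dagger$ is Fredholm and block diagonal, its index is
the sum of the indices of the blocks, and almost all of these vanish.

On one block, the horizontal derivatives are constant matrices. The terms of
$\bar d$ containing them have lower order on the fiber $S^2$, and so are compact.
Discard these terms. What remains is the sum over $j$ of $n_\lambda(j,k)$ copies
of a quasi-complex on the fiber, given near $r=0$ by the weight $j$, mode $k$ part
of \eqref{vertical}. Call its index $\iota_a(j,k)$. Then
\begin{align}\label{blocks}
\Ind(P_1)-\Ind(P_2)=\sum_{k,\lambda}\ \sum_{j=-2}^2
\big(\iota_1(j,k)-\iota_2(j,k)\big)\,n_\lambda(j,k).
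\end{align}

\subsection{The indices on the fiber}
\begin{lemma}\label{fiber}
The fiber quasi-complexes are Fredholm. We have $\iota_1(j,0)=\iota_2(j,0)$, and
for $k>0$,
\begin{align*}
\iota_1(j,k)-\iota_2(j,k)=\one_{k=1}\big(\one_{j=2}-\one_{j=0}\big)
+\one_{k<\beta}\big(\one_{j=-2}-\one_{j=2}\big).
\end{align*}
\end{lemma}

\begin{proof}
For $k=0$ the two quasi-complexes have the same spaces. They differ by terms of
lower order supported away from the poles, and the second is elliptic on the
smooth sphere.

Let $k>0$. We first use the spaces $V^{l_i}_\delta$, and write $\iota^V$ for the
resulting index. Near $r=0$ the operators have constant coefficients in $\log r$.
By the Fourier transform and a partition of unity, the quasi-complex is Fredholm
whenever its indicial complex is exact on the line $\re s=1+\delta$.

Interpolate linearly between $f_1$ and $f_2$. Along this path
$\nu\ge\min(1,1/\beta)>\delta$. By Lemma~\ref{roots}, for $j=0,\pm1$ no root meets
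the line, so $\iota^V$ is constant.

For $j=\pm2$ there is a single scalar operator $\cD$, and $\iota^V$ is minus its
index. For a weight above all the roots, this index is constant along the path.
It increases by one each time the weight is lowered past a root, counted with
multiplicity \cite{LM}. For $j=2$ the roots are $-\nu$ and $2-\nu$. For $j=-2$
they are $\nu$ and $2+\nu$. By our choice of $\delta_0$, there are therefore
constants $c(j,k)$ such that, at both ends of the path,
\begin{align}\label{iotaV}
\iota^V(j,k)=c(j,k)-\one_{j=2}\one_{\nu<1}+\one_{j=-2}\one_{\nu\le1}.
\end{align}

It remains to restore the jets. Adding one dimension to the first space raises
the index by one, and adding one to the second lowers it by one. On $P_1$ the only
jet to add is $h_{\bar z\bar z}=w$, when $\nu=1$. Hence
\begin{align*}
\iota_1(j,k)=c(j,k)+\one_{k<\beta}\big(\one_{j=-2}-\one_{j=2}\big).
\end{align*}

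On $P_2$ we have $\nu=k$, and we add all $2$-jets of $X$ and all $1$-jets of $h$.
Counting monomials in $w,\bar w$ gives the following pairs of dimensions, with no
jets for $k>3$:
\begin{align}\label{table}
\begin{array}{c|ccc}
&k=1&k=2&k=3\\\hline
j=0&(3,2)&(1,1)&(1,1)\\
j=\pm1&(1,1)&(1,1)&(0,0)\\
j=\pm2&(0,1)&(0,0)&(0,0)
\end{array}
\end{align}
Together with \eqref{iotaV}, this gives
$\iota_2(j,k)=c(j,k)+\one_{k=1}(\one_{j=0}-\one_{j=2})$.
\end{proof}

\subsection{Summing the contributions}
From \eqref{RR} we obtain
\begin{align*}
\sum_\lambda\big(n_\lambda(2,1)-n_\lambda(0,1)\big)
&=-2\chi(\Sigma)-2[\Sigma]^2,\\
\sum_\lambda\big(n_\lambda(-2,k)-n_\lambda(2,k)\big)&=4k[\Sigma]^2 .
\end{align*}
The modes $k$ and $-k$ are complex conjugate, and so contribute equally to
\eqref{blocks}. The positive integers $k<\beta$ are $1,\dots,m$. Therefore
\begin{align}\label{defect}
\begin{split}
\Ind(P_1)-\Ind(P_2)&=-4\chi(\Sigma)-4[\Sigma]^2+8\sum_{k=1}^mk[\Sigma]^2\\
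&=-4\chi(\Sigma)+4(m^2+m-1)[\Sigma]^2 .
\end{split}
\end{align}

If $\Sigma$ is non-orientable, pull $P_a$ back to the orientation cover of
$\Sigma$. The quasi-complex upstairs is the sum of the original one and its twist
by the complexified orientation line bundle $\ell$. The bundle $\ell\oplus\ell$ is
trivial over $\Sigma$, because it has $c_1=0$. A trivialization identifies two
copies of the twisted quasi-complex with two copies of the original, up to terms
of lower order. So the index doubles on the cover. The numbers $\chi(\Sigma)$ and
$[\Sigma]^2$ double as well, and \eqref{defect} remains valid. With
\eqref{excision}, this proves Proposition~\ref{indexprop}.\qed

\begin{remark}\label{orb}
Let $\beta=1/p$ with $p\ge2$. The weighted Sobolev spaces of orbifold sections
differ from the $E^i$ only by jets with $|\nu|\in\{2,3\}$. By \eqref{table}, these
contribute nothing to the index, so the computation also proves
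Theorem~\ref{LV}. For $\beta=1$, the space $E^0$ consists of vector fields tangent
to $\Sigma$, and $E^1$ is likewise constrained. This is why \eqref{ASD} differs
from \eqref{smooth} in that case.
\end{remark}

\section{Regularity}\label{reg}

We now assume that $g$ is anti-self-dual, so that $E_\delta$ is a complex.
Consider the smooth vector fields on $M\setminus\Sigma$ which near $\Sigma$ have
the form
\begin{align*}
V=Y+a(x)\,r\p_r+b(x)\,\p_\theta,
\end{align*}
where $Y$ is the horizontal lift of a vector field on $\Sigma$. Let
$E_{\delta,\infty}$ be the subcomplex of sections all of whose iterated
derivatives $\nabla_{V_1}\cdots\nabla_{V_n}u$ lie in $E_\delta$.

Such a section has a smooth jet along $\Sigma$. Subtract a regular section with
the same jet, invariant apart from \eqref{extra}. The remainder and all its
iterated derivatives lie in $V^{l_i}_\delta$. By the Sobolev inequality in the
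variables $(\log r,\theta,x)$, the remainder is $\cO(r^{l_i-1+\delta})$.
Conversely, a section which is $\cO(r^{(l_i-1+\delta)+})$ lies in
$E^i_{\delta,\infty}$. Hence
\begin{align}\label{union}
\cC^i=\bigcup_{0<\delta<\delta_0}E^i_{\delta,\infty}.
\end{align}
By (a), $E_{\delta,\infty}$ is dense in $E_\delta$.

\begin{lemma}\label{smoothvec}
The inclusion $E_{\delta,\infty}\subset E_\delta$ induces an isomorphism in
cohomology.
\end{lemma}

\begin{proof}
Let $U_t$, for $t\in\RR^n$, be the composition of the $\nabla$-parallel transports
along the flows of fields $V_1,\dots,V_n$ as above, for times $t_1,\dots,t_n$.
Near $\Sigma$ these flows are linear in $w$ and commute with rotations. The
transports preserve tangential weights and the horizontal and vertical
subbundles. So $U_t$ acts on $E_\delta$, and $E_{\delta,\infty}$ consists of the
$u$ for which every map $t\mapsto U_tu$ is smooth.

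Conjugation by $U_t$ preserves the class of regular invariant operators and the
class \eqref{error}, with coefficients depending smoothly on $t$ in these
classes. By the estimates of Lemma~\ref{ops}, $U_tdU_t^{-1}$ is smooth in operator
norm. The transported inner products also depend smoothly on $t$. Hence
$U_td^\dagger U_t^{-1}$ and $U_t\Box U_t^{-1}$ are smooth in operator norm.

By Proposition~\ref{fredholm}, zero is at most an isolated point of the spectrum
of $\Box$. The projection $\Pi$ onto $\ker\Box$ is thus a Cauchy integral of the
resolvent. So the conjugates of $\Pi$ and of $Q=d^\dagger(\Box+\Pi)^{-1}$ are
smooth as well, and both operators preserve $E_{\delta,\infty}$. Since $\Pi$ has
finite rank and $E_{\delta,\infty}$ is dense, $\ker\Box\subset E_{\delta,\infty}$.
The identity $1=\Pi+dQ+Qd$ now shows that both cohomologies equal $\ker\Box$.
\end{proof}

To compare different weights, let $\cK_0$ be the part of $\cK$ given by
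\eqref{vertical}. If $X=\cO(r^a)$, then $(\cK-\cK_0)X=\cO(r^a)$. Let $X^T$, $X^r$
and $X^\varphi$ be the horizontal, radial and angular components of $X$. The
quantities
\begin{align}\label{korn}
\p_rX^T,\qquad\p_rX^r,\qquad
r\p_r(X^\varphi/r)+(\beta r)^{-1}\p_\theta X^r
\end{align}
are linear combinations of the components of $\cK_0X$.

\begin{lemma}\label{weights}
For $0<\delta'<\delta<\delta_0$, the inclusion $E_\delta\subset E_{\delta'}$
induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
We claim that if $X\in E^0_{\delta',\infty}$ and $\cK X\in E^1_{\delta,\infty}$,
then $X\in E^0_{\delta,\infty}$. After subtracting a regular invariant field, we
may assume that $X=\cO(r^{2+\delta'})$. Then $\cK X$ has zero jet. So
$r^{-2-\delta}\cK_0X$ lies in $L^2$, together with all its derivatives by $\p_x$,
$\p_\theta$ and $r\p_r$. Apply \eqref{hardy} to the three expressions
\eqref{korn} in turn. We find that $r^{-3-\delta}X$ and the same derivatives lie
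in $L^2$, which proves the claim.

By the claim and Lemma~\ref{smoothvec}, the induced map is bijective on $H^0$ and
injective on $H^1$. It is surjective on $H^2$, because $E^2_\delta$ is dense in
$E^2_{\delta'}$ and $\cD$ has closed range of finite codimension. The two indices
agree by Proposition~\ref{indexprop}. Therefore
\begin{align*}
\big(\dim H^1_{\delta'}-\dim H^1_\delta\big)
+\big(\dim H^2_\delta-\dim H^2_{\delta'}\big)=0 .
\end{align*}
Both summands are non-negative, so both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cohomology commutes with increasing unions. By \eqref{union} and
Lemmas~\ref{smoothvec} and \ref{weights}, $H^i(\cC)\cong H^i(E_\delta)$. These
groups are finite-dimensional by Proposition~\ref{fredholm}, and
Proposition~\ref{indexprop} gives \eqref{ASD}.

Now let $\beta\in\ZZ$, and let $\cC'\subset\cC$ be the subcomplex without the
terms \eqref{extra}. The quotient is the infinite-dimensional space $A$ of
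coefficients $a$, placed in degree one. The sequence
$H^1(\cC)\to A\to H^2(\cC')$ is exact, so $H^2(\cC')$ is infinite-dimensional.
\end{proof}

\section{Proofs of the corollaries}\label{coro}

We first bound $H^0$. As in \cite[Section 5]{LV2}, the idea is to restrict to
$\Sigma$; the bound obtained here is sharper. Let $\mathfrak c(\Sigma)$ be the
space of conformal Killing fields of $g_\Sigma$.

\begin{proposition}\label{H0}
We have $\dim H^0\le\dim\mathfrak c(\Sigma)+1$. If $\Sigma$ is non-orientable,
then $\dim H^0\le\dim\mathfrak c(\Sigma)$.
\end{proposition}

\begin{proof}
An element $X\in H^0$ restricts to an element of $\mathfrak c(\Sigma)$. Suppose
that this restriction vanishes. Then
$X=a\,r\p_r+b\,\p_\theta+r^2Y+\cO(r^{2+})$, where $Y$ is horizontal and $b$ is a
section of the orientation bundle of $\Sigma$. Consequently,
\begin{align*}
\tfrac12\mathcal L_Xg=a(dr^2+\beta^2r^2\eta^2)+r\,dr\cdot(da+2Y^\flat)
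+\beta^2r^2\eta\cdot db+\cO(r^{1+}).
\end{align*}
This must be a multiple of $g$, which forces $a=0$, $Y=0$ and $db=0$. In
particular, $b=0$ if $\Sigma$ is non-orientable.

It remains to show that $b=0$ implies $X=0$. If $X=\cO(r^t)$ with $t>2$, then
$\cK_0X=\cO(r^t)$, and integrating \eqref{korn} gives $X=\cO(r^{t+1})$. So $X$
vanishes to infinite order along $\Sigma$.

The curvature of $r^{-2}g$ is bounded, together with its derivatives. Along a
radial line parametrized by $-\log r$, the prolonged conformal Killing equation
for this metric is therefore a linear ODE with bounded coefficients. A nonzero
solution cannot decay faster than every power of $r$. Thus $X=0$ near $\Sigma$,
and hence on the connected manifold $M\setminus\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Here $\chi(M)=n+2$, $\tau(M)=n$, $\chi(\Sigma)=2$ and $[\Sigma]^2=n$. By
\eqref{SD},
\begin{align*}
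\Ind^{SD}=15-7n-8-4(m^2+m-1)n=7-3n-4m(m+1)n .
\end{align*}
The generator of the circle action lies in $H^0$. Therefore
$\dim H^1\ge1-\Ind^{SD}$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Since $H^2=0$, formula \eqref{SD} gives
\begin{align*}
15-4\chi(\Sigma)-4(m^2+m-1)[\Sigma]^2\le\dim H^0 .
\end{align*}
If $\Sigma$ is orientable of genus $j\ge1$, then $[\Sigma]^2=0$, and the left side
is $7+8j$. The right side is at most $3$ by Proposition~\ref{H0}, a contradiction.

If $\Sigma=j\#\RP^2$, then $\chi(\Sigma)=2-j$, and Proposition~\ref{H0} gives
\begin{align*}
4(m^2+m-1)[\Sigma]^2\ge7+4j-\dim\mathfrak c(\Sigma).
\end{align*}
The dimension of $\mathfrak c(\Sigma)$ is $3$ for $j=1$, is $1$ for $j=2$, and is
$0$ for $j\ge3$. The stated inequalities follow because $[\Sigma]^2$ is an
integer. Finally, $m^2+m-1$ equals $-1$ when $\beta\le1$ and is positive when
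$\beta>1$.
\end{proof}

\end{document}
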